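\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{\bf The three-body Lorentz force between D-branes\\
in supergravity and M(atrix) theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lorentz force between a D0 and a D6 brane is known to follow from
M(atrix) theory at one loop. We compute its first non-linear correction, a
parity-odd three-body interaction, for flat D0, D2, D4 and D6 branes with
arbitrary constant fluxes, orientations and velocities that leave two common
transverse directions. The irreducible two-loop term is obtained to all orders
in fluxes and velocities. At long distance the two-loop result agrees with type
IIA supergravity in form, coefficient and sign, recoil included. For two D0
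branes and a D6 brane the new term is cubic in the velocity. For three
orthogonal membranes it is the force due to the Chern--Simons term of
eleven-dimensional supergravity.
\end{abstract}

\section{Introduction}

A force between D-branes has two descriptions. At large separation it is a tree
exchange of massless closed strings. At small separation it is a loop of light
open strings, which for branes made of D0 branes is a loop in M(atrix) theory
\cite{BFSS}. Bill\'o et al.\ \cite{BILLO} showed that both descriptions give the
Lorentz force on a D0 brane moving past a magnetized D6 brane. It comes from the
odd R-R spin structure in the first (see also Ref.~\cite{BIS}) and from the phase
of the fermionic determinant in the second (see also Ref.~\cite{BD}). Taylor and
Van Raamsdonk \cite{TVR} extended the agreement to the leading magnetic
interaction of any two matrix configurations. Tseytlin and Zarembo \cite{TZ}
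derived the corresponding Wess--Zumino terms for branes of varying shape, and
noted that Dirac quantization protects their coefficients. These results all
concern two bodies, one loop and linearized supergravity.

Non-linear supergravity appears at two loops. There the agreement is established
for two gravitons \cite{BBPT} and, by Okawa and Yoneya, for three \cite{OY,OY2}.
For extended branes there are an ansatz for the two-loop action \cite{CT}, a
calculation for a D0 probe of a D0-D6 state \cite{DHAR}, and a check that the
leading potential of the IIB matrix model is not corrected \cite{HAMBLI}. The
Chern--Simons coupling $C\wedge dC\wedge C$ has been tested through amplitudes of
polarized supergravitons \cite{PSW,HM}. To our knowledge, neither the non-linear
correction to the Lorentz force nor the Chern--Simons force between membranes
has been derived from the matrix model.

In this paper we obtain both from one formula. We set $2\pi\alpha'=1$ and write
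the D0 mass as $T_0=1/R$, so that
\begin{equation}
T_p=(2\pi)^{-p/2}\,T_0~,\qquad 2\kappa^2=(2\pi)^4R^2~.
\label{units}
\end{equation}
Each brane $a$ is a flat D$p$ brane, $p=0,2,4,6$, located at a point $\vec b_a$
of the (78) plane. Its position, orientation and constant velocity $v_a$ in the
directions $1,\dots,6,9$ are arbitrary. It carries a non-degenerate magnetic
field $\Theta_a^{-1}$, where $\Theta_a$ has skew eigenvalues $c_{aj}>0$ along the
brane and vanishes in the other directions. We denote the integral over its
dissolved D0 branes by
\begin{equation}
\int_a=\int\frac{d^py}{\prod_j 2\pi c_{aj}}~,
\end{equation}
their positions by $x_a$, and put $r_{ab}=|x_a-x_b|$. We use Euclidean time
$\tau=\ii t$ and velocities ${\rm v}=-\ii v$. Flux and velocity then form an
antisymmetric $8\times8$ matrix $F_a$, with
\begin{equation}
(F_a)_{ij}=(\Theta_a)_{ij}~,\qquad (F_a)_{i0}={\rm v}_a^i~.
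\end{equation}
The matrices of different branes need not commute. Differences are written
$F_{ab}=F_a-F_b$, $\vec b_{ab}=\vec b_a-\vec b_b$, and so on.

Let $E$ be the Euclidean on-shell action, so that the phase shift is $\ii E$. We
call \emph{odd} the part of $E$ that changes sign when all the $\vec b_a$ are
reflected, with the other data fixed. For two branes this is the Lorentz phase of
Ref.~\cite{BILLO}, proportional to the polar angle of $\vec b_{12}$. A
rotation-invariant two-body correction depends only on $|\vec b_{12}|$ and is
even. Three branes, however, define the pseudoscalar
\begin{equation}
{\cal A}=\vec b_{12}\wedge\vec b_{23}~,\qquad k\wedge k'\equiv k_7k'_8-k_8k'_7~,
\end{equation}
which is twice the oriented area of their triangle.

Our result is that, at order $R$ and at leading order in $F$, both theories give
$E_{\rm odd}=E_Y+E_{\rm rec}$. The recoil term $E_{\rm rec}$ is the iteration of
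the two-body forces, and the irreducible term is
\begin{equation}
E_Y=-\frac{8\ii R}{\pi}\;W\,{\cal A}\int d\tau\int_1\int_2\int_3 J~,\qquad
J=\int_0^\infty d^3s\;\Delta^{5/2}\,\e^{-Q}~,
\label{main}
\end{equation}
where
\begin{equation}
\Delta=s_{12}s_{23}+s_{23}s_{31}+s_{31}s_{12}~,\qquad
Q=s_{12}r_{12}^2+s_{23}r_{23}^2+s_{31}r_{31}^2~.
\end{equation}
The factor $W$ is a polynomial of degree three in each of $F_{13}$ and $F_{23}$,
defined in Section 2. With more branes one sums over triples.

A probe argument suggests what to expect in the D0-D6 system. Let brane 1 be a D6
brane along 123456, producing the monopole field ${\bf B}=-{\bf x}/2|{\bf x}|^3$
in the space (789). Let branes 2 and 3 be D0 branes moving along $x^9$, at a
distance $\ell\gg r_{23}$ from it. By Larmor's theorem the field acts on them
like a rotation of the frame,
${\bf v}_{23}\to{\bf v}_{23}+\frac R2\,{\bf B}\times{\bf x}_{23}$. This
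substitution in their interaction lagrangian $15\,v_{23}^4/16\,r_{23}^7$ produces
\begin{equation}
L\simeq\frac{15R}{16}\,\frac{v_{23}^3\,{\cal A}}{r_{23}^7\,\ell^3}~.
\label{larmor}
\end{equation}
The argument is only heuristic and we make no use of it, but we will recover
\eq{larmor} as a limit of \eq{main}.

Section 2 contains the supergravity calculation, which is exact in the fluxes and
velocities. Section 3 contains the two-loop calculation. The two exact
expressions differ, so the scale independence that explains the one-loop
agreement \cite{BILLO} is not available here. What replaces it is that both
contain the same function $\Xi$ of three elements of Spin(8). In supergravity
these elements belong to the three branes, and in the matrix model to the three
strings that join them. The leading term of $\Xi$ has an $SL(2)$ invariance that
converts one set into the other.

\section{Supergravity calculation}

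We use Euclidean matrices $\Gamma^\mu$, and indices $m,n$ for the eight
directions other than 7 and 8. We define
\begin{equation}
\gamma=\Gamma^{12}\Gamma^{34}\Gamma^{56}\Gamma^{90}~,\qquad
\Gamma_{11}=-\ii\,\Gamma^{78}\gamma~,\qquad P=\tfrac12(1+\Gamma_{11})~,
\end{equation}
and write $\hat k=k_\mu\Gamma^\mu$, $\hat F=\frac12F_{mn}\Gamma^{mn}$. The symbol
$\tr$ is the 32-dimensional trace, and $\tr'$ is the 16-dimensional trace on the
algebra of the $\Gamma^m$. For an even element $X$ of that algebra,
\begin{equation}
\tr[PX]=\tr'X~,\qquad \tr[P\,\Gamma^{78}X]=\ii\,\tr'[\gamma X]~.
\label{traces}
\end{equation}
We denote by $X^t$ the reversal of the order of all $\Gamma$ matrices in $X$. It
preserves traces, fixes $\gamma$, changes the sign of $\Gamma_{11}$ and inverts
elements of the spin group. Forms are identified with antisymmetrized products of
$\Gamma$ matrices, with inner product $\langle X,Y\rangle=\frac1{32}\tr[X^tY]$.

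The R-R current of brane $a$ is $T_p\,\delta_a\wedge\exp(\Theta_a^{-1})$, where
$\delta_a$ is the delta form of its world volume, oriented to give positive D0
charge. As a bispinor it equals $\mu_aM_a$, where $\mu_a$ is the Born--Infeld
tension $T_p\prod_j(1+c_{aj}^{-2})^{1/2}$ times the transverse delta function,
and
\begin{equation}
M_a=g_a\,\Gamma^{12\cdots9}~,\qquad
g_a=\Lambda_a\prod_j\frac{1+c_{aj}\Gamma^{(aj)}}{\sqrt{1+c_{aj}^2}}\;\Lambda_a
=1+\hat F_a+O(F^2)~.
\label{ga}
\end{equation}
Here $\Gamma^{(aj)}$ is the unit bivector of the $j$-th plane of $\Theta_a$, and
$\Lambda_a$ is the boost, with
$\Lambda_a^2=(1+{\rm v}_a^i\Gamma^{i0})/\sqrt{1+{\rm v}_a^2}$. Thus
$g_a\in{\rm Spin}(8)$. The matrix of boundary conditions is given by
$M_a^{-1}\Gamma^\mu M_a=-S_a^{\mu\nu}\Gamma^\nu$.

Let $e_{\mu\nu}$ be the perturbation of the string-frame metric plus the two-form
$B$. Let $G$ be the sum of all R-R field strengths, subject to the duality
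condition $\Gamma_{11}G=G$. The linearized fields of the brane, which can be read
from its boundary state \cite{CPB}, are\footnote{The index order in $S$ can be
checked in one plane. For a flux $f=\tan\vartheta$ in the (12) plane the
definition gives $S^{12}=\sin2\vartheta$, hence $B_{12}=-hf/(1+f^2)$. This is the
field sourced by the Born--Infeld lagrangian $\sqrt{1+(f+B_{12})^2}$.}
\begin{equation}
e^a_{\mu\nu}=-\tfrac12h_aS_a^{\mu\nu}~,\qquad
\phi_a=\tfrac14(e^a_{\mu\mu}-h_a)~,\qquad
G_a=-2P\,(\hat\partial h_a)\,M_a~,
\label{fields}
\end{equation}
where $-\partial^2h_a=2\kappa^2\mu_a$. For small $F$,
\begin{equation}
h_a\simeq2\kappa^2T_0\int_aD(x-x_a)~,\qquad D(x)=\frac{15}{2(2\pi)^4|x|^7}~.
\label{hsmall}
\end{equation}

We also need the coupling of $G$ to the NS-NS fields. In the democratic
formulation \cite{DEM,KT}, the R-R terms in the NS-NS field equations are
obtained by varying $\frac1{8\kappa^2}\int\sqrt g\,\langle G,G\rangle$ with
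$\delta G=\delta B\wedge G$, and then imposing duality. The dilaton does not
appear. The Wess--Zumino terms of the branes add nothing to this variation, since
they are independent of the NS-NS fields when written with the potentials of
$\e^{-B}\wedge G$. On even forms, left and right multiplication by $\Gamma^\mu$
act as $dx^\mu\!\wedge{}\pm\iota^\mu$, so the variation is
\begin{align}
\delta E&=\frac1{8\kappa^2}\int\Big[\tfrac12e_{\mu\mu}\langle G,G\rangle
-e_{\mu\nu}\langle\iota^\mu G,\iota^\nu G\rangle+2\langle G,B\wedge G\rangle\Big]
\nonumber\\
&=\frac1{16\kappa^2}\int e_{\mu\nu}\,\langle G,\Gamma^\mu G\,\Gamma^\nu\rangle~.
\label{vertex}
\end{align}
Only field strengths enter, and no Dirac strings are needed.

Let us first find the two-body force. Displace brane $a$ by a vector $\vec\eta$
in the (78) plane, which may vary along the brane. The R-R force is the
divergence of the stress tensor, so we put $e_{\mu\nu}=2\partial_\mu\eta_\nu$ in
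\eq{vertex}, with $\eta$ vanishing near brane $b$. Integrating by parts and using
$\hat\partial G_a=2\kappa^2\mu_a(1-\Gamma_{11})M_a$ gives
\begin{equation}
\frac1{16}\int\mu_a\,\tr\big[P\,(\hat\partial h_b)\,\hat\eta\,g\big]~,\qquad
g=g_bg_a^{-1}~.
\end{equation}
The NS-NS coupling of brane $a$ to the fields of brane $b$ is
\begin{equation}
\int\mu_a\Big[-\phi_b+\tfrac14e^b_{\mu\nu}(\delta^{\mu\nu}+S_a^{\mu\nu})\Big]
=-\frac18\int\mu_ah_b\,\chi_v(g)~.
\end{equation}
Here $\chi_v,\chi_s,\chi_c$ are the characters of the vector and of the spinors
with $\gamma=\pm1$. With $\chi_+=2\chi_v-\chi_s-\chi_c$ and $\chi_-=\chi_s-\chi_c$,
the total variation is
\begin{equation}
\delta E=-\frac1{16}\int\mu_a\Big[(\partial h_b\cdot\eta)\,\chi_+(g)
-\ii\,(\partial h_b\wedge\eta)\,\chi_-(g)\Big]~.
\end{equation}
The expansions of $\chi_\pm(\e^{\hat F})$ begin with quartic terms
$\chi^{(4)}_\pm(F)$. For small $F$ we therefore have
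\begin{equation}
\delta E=\frac{105}{32}\int d\tau\int_a\int_b
\frac{(b_{ab}\cdot\eta)\,\chi^{(4)}_+(F_{ab})
-\ii\,(b_{ab}\wedge\eta)\,\chi^{(4)}_-(F_{ab})}{r_{ab}^9}
\equiv(j_{ab},\eta)~.
\label{force}
\end{equation}
For a D0 brane $a$ moving along $x^9$ at a distance $\ell$ from a static D6 brane
$b$, one has $\chi_-^{(4)}=-16\,{\rm v}\prod_jc_{bj}$. The second term then gives
$\delta L=-v\,(b_{ab}\wedge\eta)/2\ell^3$. This is the Lorentz force of
Ref.~\cite{BILLO}, with the monopole field used in the Introduction.

We now turn to the three-body terms of order $R$. They come from the cubic NS-NS
vertices, the quadratic couplings of the Born--Infeld actions, the recoil of the
branes, and the vertex (\ref{vertex}). The first two are even, because the NS-NS
and Born--Infeld actions are invariant under $x^7\to-x^7$.

In the recoil terms, one brane carries a world-volume fluctuation from the source
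due to a second brane to the source due to the third. By rotation invariance in
the (78) plane, $\vec\eta$ does not mix with the other fluctuations, and the
sources of the latter depend on the $\vec b_{ab}$ only through their lengths.
Hence only $\vec\eta$ contributes to the odd part. In the rest frame of the brane
its Born--Infeld lagrangian is
$\frac12\mu_a[(\partial_\tau\eta)^2+\sum_jc_{aj}^2(1+c_{aj}^2)^{-1}(\nabla_j\eta)^2]$,
with $\nabla_j$ the gradient in the $j$-th plane. For small $F$ the action is
\begin{equation}
\frac12(\eta,N_a\eta)=\frac1{2R}\int d\tau\int_a
\Big[(\partial_\tau\eta)^2+(\Theta_a^{ij}\partial_j\eta)^2\Big]~,
\label{kin}
\end{equation}
and eliminating $\eta$ gives
\begin{equation}
E_{\rm rec}=-\sum_{\rm cyc}\,(j_{12},N_1^{-1}j_{13})\Big|_{\rm odd}~.
\label{rec}
\end{equation}
Any boundary conditions may be used in $N_a^{-1}$, provided the same ones are
used in Section 3.

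The remaining term is \eq{vertex} with its three fields taken from three
different branes. Using \eq{fields} and $M_aM_b^{-1}=g_ag_b^{-1}$, it becomes
\begin{equation}
\frac1{128\kappa^2}\sum_{\rm cyc}\int d^{10}x\;h_3\,
{\cal T}(\partial h_1,\partial h_2;g_1,g_2,g_3)~,
\end{equation}
where
\begin{equation}
{\cal T}(k,k';g_1,g_2,g_3)=
\tr\big[P\,\hat k\,\Gamma^\mu\,\hat k'\,g_2g_3^{-1}\,\Gamma_\mu\,g_3g_1^{-1}\big]~.
\label{calT}
\end{equation}
Split $k$ and $k'$ into components in the (78) plane and orthogonal to it. Terms
with no component in the plane are even. Terms with exactly one vanish, as is
seen by conjugating with $\Gamma^{78}$. When both lie in the plane, the values
$\mu=7,8$ cancel each other, while
$\hat k\Gamma^m\hat k'=-(k\cdot k'+k\wedge k'\,\Gamma^{78})\Gamma^m$. By
\eq{traces},
\begin{equation}
{\cal T}_{\rm odd}=-\ii\,(k\wedge k')\;\Omega(g_1,g_2,g_3)~,\qquad
\Omega=\tr'\big[\gamma\,\Gamma^mg_2g_3^{-1}\,\Gamma_m\,g_3g_1^{-1}\big]~.
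\label{Todd}
\end{equation}
An integration by parts shows that $\int h_3\,\partial h_1\wedge\partial h_2$ is
cyclically symmetric. We thus obtain, for arbitrary fluxes and velocities,
\begin{equation}
E_Y=-\frac{\ii}{4\kappa^2}\;\Xi(g_1,g_2,g_3)\int d^{10}x\;
h_3\,\partial h_1\wedge\partial h_2~,\qquad
\Xi=\frac1{32}\sum_{\rm cyc}\Omega~.
\label{sugra}
\end{equation}

The comparison with M(atrix) theory rests on three properties of $\Xi$, which
hold also for complex group elements.

The first concerns its symmetries. It is clearly invariant under
$g_a\to g_ag$. Reversal inside the trace gives
$\Omega(g_2,g_1,g_3)=-\Omega(g_1,g_2,g_3)$, so $\Xi$ is totally antisymmetric.
Moreover, $g\Gamma^mg^{-1}\otimes\Gamma_m=\Gamma^m\otimes g^{-1}\Gamma_mg$ implies
\begin{equation}
\Omega(g_1,g_2,g_3)=
\tr'\big[\gamma\,g_1^{-1}g_3\,\Gamma^mg_3^{-1}g_2\,\Gamma_m\big]~.
\label{Omega2}
\end{equation}
Reversing this expression shows that $\Omega$, and hence $\Xi$, is invariant
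under $g_a\to g_a^{-1}$.

The second property is that $\Xi$ vanishes to \emph{third} order when two
arguments coincide. For a bivector $\beta$, adding the three cyclic terms (one of
them reversed) gives
\begin{align}
32\,\Xi(g,\e^\beta,1)={}&\tr'\Big[\gamma\,g\,\big(\Gamma^m\e^{-\beta}\Gamma_m
-\e^{-\beta}\,\Gamma^m\e^{\beta}\Gamma_m\big)\Big]\nonumber\\
&+\tr'\big[\gamma\,\Gamma^m(g^{-1}\Gamma_mg)\,\e^{-\beta}\big]~.
\label{third}
\end{align}
The last trace needs eight $\Gamma$ matrices besides $\gamma$, so it is
$O(\beta^3)$. In the first we use $\Gamma^mX\Gamma_m=(8-2k)X$ for $X$ of even rank
$k$. Since $\beta^2$ is a number $\lambda$ plus a term of rank four,
\begin{align}
\Gamma^m\e^{\pm\beta}\Gamma_m&=8\pm4\beta+4\lambda+O(\beta^3)~,\nonumber\\
\e^{-\beta}(8+4\beta+4\lambda)&=8-4\beta+4\lambda+O(\beta^3)~.
\end{align}
The first trace is therefore also $O(\beta^3)$. By antisymmetry, every term of
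the Taylor series of $\Xi(\e^\alpha,\e^\beta,1)$ has degree at least three in both
$\alpha$ and $\beta$. We define $W(\alpha,\beta)$ to be the term of degree
$(3,3)$. Right invariance and invariance under inversion then give
\begin{equation}
\Xi(\e^{\alpha_1},\e^{\alpha_2},\e^{\alpha_3})
=W(\alpha_1-\alpha_3,\alpha_2-\alpha_3)+O(\alpha^8)~.
\label{lead}
\end{equation}

The third property is the $SL(2)$ invariance of $W$. Antisymmetry of \eq{lead}
under $1\leftrightarrow3$ reads $W(-\alpha,\beta-\alpha)=-W(\alpha,\beta)$. As $W$
is cubic in its first argument, $W(\alpha,\beta-\alpha)=W(\alpha,\beta)$.
Rescaling $\alpha$ gives $W(\alpha,\beta-z\alpha)=W(\alpha,\beta)$ for every $z$,
and the same holds with the arguments exchanged. These shears and the rescalings
generate $GL(2)$, so
\begin{equation}
W(m_{11}\alpha+m_{12}\beta,\;m_{21}\alpha+m_{22}\beta)=(\det m)^3\,W(\alpha,\beta)~.
\label{sl2}
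\end{equation}

We can now take $F$ small in \eq{sugra}. By Eqs.~(\ref{ga}) and (\ref{lead}), $\Xi$
becomes
\begin{equation}
W\equiv W(\hat F_{13},\hat F_{23})~.
\end{equation}
For the integral we use \eq{hsmall} and the proper-time formula (2.44) of
Ref.~\cite{OY}, which in our normalization is
\begin{equation}
\int d^9x\prod_{a=1}^3D(x-x_a)=\frac1{64\pi^9}\int_0^\infty d^3s\;\Delta^{3/2}\,\e^{-Q}~.
\end{equation}
The two derivatives can be moved onto $\vec b_1$ and $\vec b_2$, and
\begin{equation}
\frac{\partial}{\partial b_1}\wedge\frac{\partial}{\partial b_2}\;\e^{-Q}
=4\,(s_{12}b_{12}-s_{31}b_{31})\wedge(s_{23}b_{23}-s_{12}b_{12})\,\e^{-Q}
=4\Delta\,{\cal A}\,\e^{-Q}~.
\end{equation}
By \eq{units} the constant is
$(2\kappa^2T_0)^3/(4\kappa^2\cdot16\pi^9)=8R/\pi$. This proves \eq{main} in
supergravity.

Let us make the result explicit when the fluxes lie in the planes (12), (34), (56)
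and the velocities are along $x^9$, as in Ref.~\cite{BILLO}. Then
$g_a=\exp(\theta_{a1}\Gamma^{12}+\theta_{a2}\Gamma^{34}+\theta_{a3}\Gamma^{56}
+\theta_{a4}\Gamma^{90})$, where $\tan\theta_{aj}=c_{aj}$ in the planes along the
brane, $\theta_{aj}=0$ in the other spatial planes, and
$\tan\theta_{a4}={\rm v}_a$. Each $\Gamma^m$ reverses the angle of its own plane,
so
\begin{equation}
\Xi=\sum_{\rm cyc}\sum_{j=1}^4\sin(\theta_{1j}+\theta_{2j}-2\theta_{3j})
\prod_{l\neq j}\sin(\theta_{1l}-\theta_{2l})~.
\label{sines}
\end{equation}
For a D6 brane and two D0 branes, with $\varphi_a=\theta_{a4}$, this reduces to
\begin{equation}
\Xi=-8\,\cos\Big(\varphi_1-\frac{\varphi_2+\varphi_3}2\Big)\,
\sin^3\frac{\varphi_{23}}2\;\prod_{j=1}^3\sin\theta_{1j}~.
\label{Xi600}
\end{equation}
The last factor converts the Born--Infeld tension into $T_6$. Like the two-body
Lorentz force, this three-body term is independent of the flux on the D6 brane.

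To find $W$ for all these configurations, let $\alpha_j,\beta_j$ be the components
of its arguments in the four planes. Being $SL(2)$ invariant, $W$ is a cubic
polynomial in the determinants $\omega_{jl}=\alpha_j\beta_l-\alpha_l\beta_j$. By
\eq{sines} it is odd in each plane and symmetric under permutations of the planes.
The only cubic monomials odd in each plane are $\prod_{l\ne j}\omega_{jl}$, and
\eq{Xi600} fixes their common coefficient:
\begin{equation}
W=\sum_{j=1}^4\;\prod_{l\neq j}\omega_{jl}~.
\end{equation}
Returning to real time, \eq{main} gives for the D6-D0-D0 system the lagrangian
\begin{equation}
L_{600}=\frac R{\pi^4}\;v_{23}^3\,{\cal A}\int d^6y\;J~.
\label{L600}
\end{equation}
When $r_{23}\ll\ell$ we have $\Delta\simeq s_{23}(s_{12}+s_{31})$, and
$\int d^6y\,J\simeq\pi^3\,\Gamma(\frac72)\Gamma(\frac32)/r_{23}^7\ell^3$. This
reproduces \eq{larmor}, with its sign.

For three membranes in the planes (12), (34) and (56), with parameters
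$c_1,c_2,c_3$, we have $\omega_{12}=c_1c_2$, $\omega_{14}=c_1{\rm v}_{23}$ and their
cyclic images. Hence
$W=-c_1c_2c_3\sum_{\rm cyc}(c_1^2-{\rm v}_1^2)\,{\rm v}_{23}$ and
\begin{equation}
L_{222}=-\frac R{\pi^4}\sum_{\rm cyc}(c_1^2+v_1^2)\,v_{23}\;{\cal A}
\int d^2y_1\,d^2y_2\,d^2y_3\;J~.
\label{L222}
\end{equation}
Here every $F_{ab}$ has rank at most six, so $\chi_-=0$. There is then no two-body
Lorentz force and no odd recoil, and \eq{L222} is the whole odd interaction at
this order.

This last result can be checked in eleven dimensions. Take
$ds^2=-2dx^+dx^-+dx^idx^i$, with $x^-$ of period $2\pi R$ and
$\kappa_{11}^2=2\pi R\kappa^2$. A light-cone membrane moves with
$dx^-/dx^+=\frac12(c_a^2+v_a^2)$. Averaged over $x^-$, it produces the potential
\begin{equation}
C_a=c_ah_a\Big[dx^-+\tfrac12(c_a^2+v_a^2)\,dx^+-v_a\,dx^9\Big]
\wedge dx^{2a-1}\wedge dx^{2a}~.
\end{equation}
Insert $C=\sum_aC_a$ in $-\frac1{12\kappa_{11}^2}\int C\wedge dC\wedge dC$. The
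three square brackets supply the directions $+,-,9$ and the derivatives supply
$7,8$. The six equal terms add up to
\begin{equation}
\pm\frac{c_1c_2c_3}{4\kappa^2}\sum_{\rm cyc}(c_1^2+v_1^2)\,v_{23}
\int dx^+d^9x\;h_3\,\partial h_1\wedge\partial h_2~,
\end{equation}
with the sign set by the orientation. This is the phase shift given by \eq{sugra}
for small $F$. Thus \eq{L222} is the Chern--Simons interaction.

\section{M(atrix) theory calculation}

With $X_0=-\ii\partial_\tau+A_0$, the Euclidean lagrangian of the matrix model is
\begin{equation}
\frac1R\,\Tr\Big(-\frac14[X_\mu,X_\nu]^2+\frac12\bar\psi\,\Gamma^\mu[X_\mu,\psi]\Big)~,
\qquad P\psi=\psi~,
\end{equation}
where $\psi$ is a Majorana--Weyl spinor. Its chirality is tied to the orientation
of space. We will see that the one-loop Lorentz force requires the choice made
here, so that no freedom is left at two loops.

The branes are described by the standard block-diagonal solution \cite{BSS,LIFS}
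\begin{equation}
X_a^i=\xi_a^i+z_a^i+{\rm v}_a^i\tau~,\qquad
[\xi_a^i,\xi_a^j]=\ii\,\Theta_a^{ij}~,\qquad (X_a^7,X_a^8)=\vec b_a~,
\end{equation}
with $A_0=0$ and constant $z_a^i$. The trace over block $a$ is the integral
$\int_a$ of the Weyl symbol. On the block $(ab)$ of the fluctuations, the
operators $K_\mu=[X_\mu,\,\cdot\,]$ obey
\begin{equation}
[K_m,K_n]=\ii(F_{ab})_{mn}~,\qquad (K_7,K_8)=\vec b_{ab}~,\qquad
\hat K^2=K^2+\ii\hat F_{ab}~.
\end{equation}
In the background Feynman gauge the ghosts have kinetic operator $K^2$. The
bosonic fluctuations $Y_\mu$ have kinetic operator
$K^2\delta_{\mu\nu}+2\ii(F_{ab})_{\mu\nu}$, which acts on $\hat Y$ as
$K^2+\ii[\hat F_{ab},\,\cdot\,]$. With $U_{ab}=\exp(-\ii s_{ab}\hat F_{ab})$, the
propagators are therefore
\begin{align}
\hat K^{-1}&=\int_0^\infty ds_{ab}\;\hat K\,\e^{-s_{ab}K^2}\,U_{ab}~,\nonumber\\
\langle\hat Y_{ab}\otimes\hat Y_{ba}\rangle&=R\int_0^\infty ds_{ab}\;
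\e^{-s_{ab}K^2}\;U_{ab}\Gamma^\mu U_{ab}^{-1}\otimes\Gamma_\mu~.
\label{props}
\end{align}
We assume that $b_{ab}^2$ exceeds twice the sum of the moduli of the skew
eigenvalues of $F_{ab}$. There are then no tachyons, and the integrals converge
at large $s$. By Mehler's formula, the Weyl symbol of $\e^{-s_{ab}K^2}$ is
\begin{equation}
\sigma_{ab}=\big[\det\cos(s_{ab}F_{ab})\big]^{-1/2}
\exp\Big[-k_{ab}\cdot\frac{\tan(s_{ab}F_{ab})}{F_{ab}}\cdot k_{ab}\Big]~.
\label{mehler}
\end{equation}
Here $k_{ab}=(p_{ab},\,x_a-x_b)$ is a ten-vector, $p_{ab}$ is the frequency, and
$F_{ab}$ is extended by zero to the (78) plane.

Let $E_1$ and $E_2$ be the one- and two-loop terms of the background-field
effective action. At order $R$, the extremum of the effective action is the sum
of $E_2$, evaluated on the classical solution, and a reducible term in which two
first variations of $E_1$ are joined by a tree propagator. As for gravitons
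\cite{OY2}, the reducible term describes recoil.

We begin with this term. The symmetry argument of Section 2 shows again that only
the displacements $\vec\eta$ in the (78) plane contribute to its odd part. Their
classical action is $\frac1{2R}\int d\tau\,\Tr\,\eta K^2\eta$, which is \eq{kin}
because $[\xi^i,\eta]$ has symbol $\ii\Theta^{ij}\partial_j\eta$. In the variation
of $E_1$, the bosons and ghosts of the blocks $(ab)$ and $(ba)$ multiply the heat
kernel by $2(b_{ab}\cdot\eta)\chi_v(U_{ab})$. The variation of $F$ drops out,
since it has one index in the (78) plane and one outside it. The fermions
multiply the heat kernel by $-\tr[P\,\hat b_{ab}U_{ab}\hat\eta]$. Altogether,
\begin{equation}
\delta E_1=\int d\tau\int_a\int_b\int\frac{dp_{ab}}{2\pi}\int_0^\infty\! ds_{ab}\;\sigma_{ab}
\Big[(b_{ab}\cdot\eta)\,\chi_+(U_{ab})-\ii\,(b_{ab}\wedge\eta)\,\chi_-(U_{ab})\Big]~.
\end{equation}
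At leading order $\chi_\pm(U_{ab})=s_{ab}^4\,\chi_\pm^{(4)}(F_{ab})$, and
\begin{equation}
\int_0^\infty\frac{ds\;s^4}{\sqrt{4\pi s}}\;\e^{-sr^2}=\frac{105}{32\,r^9}~.
\end{equation}
We recover \eq{force}. The opposite chirality would have reversed its Lorentz
term. Both the sources and the propagators thus coincide with those of Section 2,
and the odd reducible term is \eq{rec}.

We next compute $E_2$. Diagrams containing only bosons and ghosts are even,
because their action is invariant under $X^7\to-X^7$. The one remaining diagram is
a fermion loop crossed by a boson. Expanding $-\frac12\Tr\ln(\hat K+\hat Y_L-\hat Y_R)$
on the chiral subspace, we find it to be
\begin{equation}
\frac14\Big\langle\Tr\Big[P\,\hat K^{-1}(\hat Y_L-\hat Y_R)\,
\hat K^{-1}(\hat Y_L-\hat Y_R)\Big]\Big\rangle~,
\label{diagram}
\end{equation}
where $Y_L$ and $Y_R$ denote left and right matrix multiplication by $Y$.

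The mixed terms in \eq{diagram} have a single index loop and involve only one
brane. The $LL$ and $RR$ terms have three index loops. If two of these belong to
the same brane, the diagram depends on at most one vector $\vec b_{ab}$, and it is
even for any infrared regulator that respects rotations. We may therefore take
three different branes, and then all propagators are massive.

Consider the $LL$ term with fermions in the blocks (13) and (23) and the boson in
the block (12). By \eq{props} its spinor trace is
\begin{equation}
\tr\big[P\,\hat K_{13}\,U_{31}^{-1}\,U_{12}\Gamma^\mu U_{12}^{-1}\,
\hat K_{23}\,U_{23}\,\Gamma_\mu\big]~.
\label{spintrace}
\end{equation}
The heat kernels depend only on the lengths $|\vec b_{ab}|$, so the discussion
following \eq{calT} applies. The odd part comes from replacing $K_{13}$ and
$K_{23}$ by the c-numbers $\vec b_{13}$ and $\vec b_{23}$. Using \eq{Omega2} and
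$b_{13}\wedge b_{23}={\cal A}$, it is
\begin{equation}
-\ii\,{\cal A}\;\Omega(U_{31},U_{23},U_{12})
=\ii\,{\cal A}\;\Omega(U_{23},U_{31},U_{12})~.
\end{equation}
Exchanging the two vertices gives an equal term. The $RR$ terms are obtained by
reversing all blocks, which sends $\vec b_{ab}\to-\vec b_{ab}$ and
$U_{ab}\to U_{ab}^{-1}$. Since $\Omega$ is invariant under inversion, they equal the
$LL$ terms. These two factors of two cancel the $\frac14$ in \eq{diagram}. The
three choices of the boson line produce the cyclic sum that defines $\Xi$.

What is left is a graph of three scalar heat kernels, and it can be evaluated
exactly. Each index loop borders only two propagators, and the trace of a product
of two operators is the integral of the ordinary product of their Weyl symbols.
No star-product corrections arise. For the time dependence, place the vertices at
$\tau\pm u/2$. Each kernel is the Fourier transform in $p_{ab}$ of its symbol at
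time $\tau$, and the integral over $u$ imposes $p_{12}+p_{23}+p_{31}=0$. The odd
part of $E_2$ is therefore
\begin{equation}
E_Y=32\,\ii R\,{\cal A}\int_0^\infty\! d^3s\;\Xi(U_{23},U_{31},U_{12})
\int d\tau\int_1\int_2\int_3\int\frac{dp_{12}\,dp_{23}}{(2\pi)^2}\;
\sigma_{12}\,\sigma_{23}\,\sigma_{31}~.
\label{exact}
\end{equation}
This formula holds to all orders in $F/r^2$. For aligned fluxes and velocities,
$\Xi$ is given by \eq{sines} with imaginary angles.

Because of the third-order zeros of $\Xi$, \eq{exact} has no ultraviolet
divergence. After the $s$ and $p$ integrations, its integrand falls as $r^{-9}$
when one point is far from the other two, and as $r^{-16}$ when all three are far
apart. The separations vary in at most 7 and 14 dimensions in these two regions,
so the remaining integrals converge as well. If some translation leaves all
separations unchanged, the result is understood per unit volume, here and in
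Section 2.

It remains to expand \eq{exact} at long distance. By \eq{lead} there is no term of
order lower than $F^6$. In particular, the $F^4$ terms of the three diagrams
cancel. The arguments of $W$ are
\begin{align}
\ln U_{23}-\ln U_{12}&=\ii\,\big[s_{12}\hat F_{13}-(s_{12}+s_{23})\hat F_{23}\big]~,
\nonumber\\
\ln U_{31}-\ln U_{12}&=\ii\,\big[(s_{12}+s_{31})\hat F_{13}-s_{12}\hat F_{23}\big]~.
\end{align}
This linear transformation of $(\hat F_{13},\hat F_{23})$ has determinant $-\Delta$.
\eq{sl2} then separates the proper times from the fluxes:
\begin{equation}
\Xi(U_{23},U_{31},U_{12})=-\Delta^3\,W(\hat F_{13},\hat F_{23})+O(F^8)~.
\end{equation}
To this order we may set $F=0$ in \eq{mehler}, and the two frequency integrals
give $\e^{-Q}/4\pi\sqrt\Delta$. Hence
\begin{equation}
E_Y=-\frac{8\ii R}{\pi}\;W\,{\cal A}\int d\tau\int_1\int_2\int_3
\int_0^\infty d^3s\;\Delta^{5/2}\,\e^{-Q}~,
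\end{equation}
with corrections to the integrand of order $F^8$. This is \eq{main}, with the
coefficient and sign found in supergravity.

In conclusion, the agreement between M(atrix) theory and supergravity on the
Lorentz force extends to the first non-linear order, for all flat branes of the
class described in the Introduction. It includes the correction (\ref{L600}) to
the D0-D6 force and the Chern--Simons interaction (\ref{L222}) of three membranes.
As in the graviton case, the agreement concerns the terms of order $F^6$. We have
not treated the even three-body terms, or velocities and fluxes with components
in the (78) plane.

\end{document}
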